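\documentstyle[preprint,aps]{revtex}
\tightenlines

\begin{document}

\title{$J/\psi$ Suppression and Enhancement\\ with Local Charm Conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The statistical coalescence model is extended to charm quarks that are created in pairs and explore only part of the fireball. We solve it for arbitrary single-quark transport and arbitrary charm density, with a proven bound on the relative error. For $N$ pairs diffusing in a uniform volume $V$, the $J/\psi$ yield per pair is proportional to $(N+Z)/V$, where $Z$ is the trace of the diffusion propagator. Earlier formulas correspond to complete mixing, $Z=1$, which gives the smallest yield. As the system grows there is exactly one transition from {\it suppression} to {\it enhancement}, and it is set by $N/Z$ rather than by $N$. We obtain $Z$ in closed form for Gubser flow. The result determines the canonical volume for charmonium and shows that the same volume cannot describe multi-charm baryons.
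\end{abstract}

Charmonium was proposed as a probe of deconfinement because a quark-gluon plasma should dissolve it \cite{MS}. The $c$ and $\bar c$ quarks survive, however, and can bind again at hadronization \cite{BMS,Go00,TSR}. The balance of the two effects is measured by
\begin{equation}\label{R}
R=\langle J/\psi\rangle/N ,
\end{equation}
where $N$ is the mean number of directly produced $c\bar c$ pairs. Gorenstein, Kostyuk, St\"ocker and Greiner \cite{GKSG} studied $R$ in the canonical version of the statistical coalescence model (SCM). They found $R\sim1/V$ for $N\ll1$ and $R\sim N/V$ for $N\gg1$, with $V$ the hadronization volume. They concluded that at the top RHIC energy $R$ should rise with the number of participants $N_p$.

That calculation lets every quark reach every antiquark. So does the formula $R\propto(N+1)/V$, which follows from Poisson fluctuations of the number of pairs \cite{Go00,Ko05}, and so does its version for a rapidity window \cite{Ko03,Ko05}. Current calculations imitate locality by putting a correlation volume $V_{can}$ into the canonical Bessel functions. The statistical hadronization model sets it to one unit of rapidity, noting that it has not been measured \cite{SHMc}. Transport calculations use a ballistically growing sphere \cite{GRB,WBR}.

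The underlying physics is known. Recombination has a correlated part, from quarks created together, and an uncorrelated part \cite{ABE}. Both have been simulated with Langevin dynamics \cite{YS}. The effective volume of a single pair was computed numerically in Ref.~\cite{LKL} and grows as time to the power $3/2$. The same power governs reversible chemical reactions \cite{RC}. Fluid-dynamic calculations follow the mean charm density \cite{Cap}, and $c\bar c$ spatial correlations have been proposed as an observable \cite{Gaz}. We know of no controlled solution of the SCM for many locally created pairs, or of a derivation of $V_{can}$ from one.

In this paper we give such a solution. The main result is Eqs.~(\ref{H0})--(\ref{B}). From it we derive a lower bound on $R$, the dependence of $R$ on the diffusion coefficient, the position of its minimum, and the value of $V_{can}$. The longer proofs are in the appendices.

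\vspace{0.3cm}
Let $\nu_1$, $\bar\nu_1$ and $\nu_H$ be the thermal densities of hadrons with single charm, single anticharm and hidden charm. Let $\nu_\psi$ be that of $J/\psi$ including feed-down, and $\nu_m$ that of hadrons with $m$ charm quarks. Only the combinations
\begin{equation}
\kappa=\frac{\nu_H}{\nu_1\bar\nu_1},\qquad
\kappa_\psi=\frac{\nu_\psi}{\nu_1\bar\nu_1},\qquad
\kappa_m=\frac{\nu_m}{\nu_1^m}
\end{equation}
enter. With the freeze-out parameters of Ref.~\cite{SHMc} we estimate $\nu_1\approx9\times10^{-5}$~fm$^{-3}$ and $\nu_H\approx5\times10^{-8}$~fm$^{-3}$, so $\kappa\approx6$~fm$^3$.

The model has three assumptions.

1) For a given history of the medium, pairs are produced independently. Let $x$ denote the state of a quark (its kind, $c$ or $\bar c$, its position and its momentum) when chemical rearrangement begins. The pairs then form a Poisson process with some intensity $\Lambda(dx,d\bar x)$ of total weight $N$. Correlations within a pair are arbitrary. We write $\Lambda_1$ for the sum of the $c$ and $\bar c$ marginals.

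2) A quark in state $x$, if left alone, would hadronize at the point $y$ with probability density $q(y|x)$, where $\int q\,dV_y=1$.

3) Hadronization is statistical. Each way of binding quarks to antiquarks has a probability proportional to the product, over the bound pairs, of
\begin{equation}\label{w}
w(x,x')=\kappa\int dV_y\,q(y|x)\,q(y|x') .
\end{equation}
We set $w=0$ for two quarks of the same kind. Unbound quarks become open charm hadrons. If $H$ is the number of bound pairs, then $\langle J/\psi\rangle=(\kappa_\psi/\kappa)\langle H\rangle$.

For $q=1/V$ and $n$ pairs, the total weight of the states with $H$ bound pairs is proportional to
\[
\frac{(V\nu_H)^H(V\nu_1)^{n-H}(V\bar\nu_1)^{n-H}}{H!\,(n-H)!^2}.
\]
This is the hadron gas with exactly conserved quark numbers \cite{Ko05}, so the usual SCM is a special case. Multi-charm hadrons are rare, and we treat them to first order in $\kappa_m$. A set of $m$ unbound $c$ quarks forms one with weight $m!\,\kappa_m\int dV\prod q$. We call the resulting yield $B_m$. The single charm yield is $B_1$.

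The solution involves two dimensionless numbers,
\begin{equation}\label{el}
\epsilon=\sup w(x,x'),\qquad
\lambda=\sup_x\int\Lambda_1(dx')\,w(x,x') .
\end{equation}
Roughly, $\epsilon$ is $\kappa$ divided by the volume that one quark explores, and $\lambda$ is $\kappa$ times the charm density. Let $\xi(x)$ be the unique positive solution of the mass-action equation
\begin{equation}\label{xi}
\frac1{\xi(x)}=1+\int\Lambda_1(dx')\,w(x,x')\,\xi(x') .
\end{equation}
It obeys $(1+\lambda)^{-1}\le\xi\le1$. Define $n(y)=\int\Lambda(dx,d\bar x)\,q(y|x)\xi(x)$, define $\bar n(y)$ likewise for antiquarks, and put
\begin{equation}\label{H0}
H_0=\kappa\int n\bar n\,dV+\int\Lambda(dx,d\bar x)\,w(x,\bar x)\,\xi(x)\xi(\bar x).
\end{equation}
Then {\it for every $\Lambda$ and $q$, and for $m=1,2,3$,}
\begin{eqnarray}
\left|\ln\frac{\langle H\rangle}{H_0}\right|&\le&\delta\equiv\epsilon\,[3+5\lambda(1+\lambda)],\label{main}\\
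\left|\ln\frac{B_m}{\kappa_m\int n^m dV}\right|&\le&\delta_m\equiv\epsilon\left[m^2+\frac{m(m+3)}2\lambda(1+\lambda)^2\right].\label{B}
\end{eqnarray}
The proof is in the first appendix. The two terms of Eq.~(\ref{H0}) are the uncorrelated and correlated contributions. The competition of quarks for partners is included to all orders in $\lambda$. The bounds are on the {\it relative} error and contain neither $N$ nor $V$, so they cover $N\ll1$, $N\gg1$ and everything between. Below, $R_0$ denotes the ratio (\ref{R}) calculated from $H_0$. The exact ratio lies between $e^{-\delta}R_0$ and $e^{\delta}R_0$.

\vspace{0.3cm}
Two consequences do not depend on the form of the transport. First, suppose that the $c$ and $\bar c$ of a pair move independently and by the same law, given their production point. Suppose also that $\kappa/V\le1/2$. Then
\begin{equation}\label{floor}
R_0\ge\kappa_\psi\,\xi_0^2\,\frac{N+1}{V},\qquad
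\xi_0=\frac{2}{1+\sqrt{1+4\kappa N/V}},
\end{equation}
with equality for complete mixing.

To see this, note that $n=\bar n$, and let $\bar\xi=N^{-1}\int n\,dV$. Multiplying Eq.~(\ref{xi}) by $\xi$ and integrating over the $c$ quarks gives
\[
N(1-\bar\xi)=\kappa\int n^2dV\ge\kappa N^2\bar\xi^2/V ,
\]
so $\bar\xi\le\xi_0$. At a fixed production point, the second term of Eq.~(\ref{H0}) is the integral of a square. By the Cauchy--Schwarz inequality, applied to $y$ and then to the production point, this term is at least $\kappa N\bar\xi^2/V$. Hence $H_0\ge N(1-\bar\xi)+\kappa N\bar\xi^2/V$. The right side decreases with $\bar\xi$, and its value at $\xi_0$ gives Eq.~(\ref{floor}).

Second, with no assumption on the transport, H\"older's inequality and Eq.~(\ref{B}) give
\begin{equation}\label{holder}
B_m\ge e^{-\delta_m-m\delta_1}\,\kappa_m B_1^m/V^{m-1},\qquad m=2,3.
\end{equation}
Multi-charm hadrons therefore have no canonical suppression beyond this small error. Kostyuk obtained the corresponding equality for complete mixing at low density \cite{Ko05}. Equation~(\ref{holder}) shows that his value is the minimum.

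\vspace{0.3cm}
We now specify the transport as diffusion. Take a uniform fireball with a smooth convex reflecting boundary, expanding self-similarly with linear size $L(\tau)$. In comoving coordinates the propagator is
\begin{equation}
K_t(x,y)=\sum_{i\ge0}e^{-\mu_it}\phi_i(x)\phi_i(y),\qquad
t=\int\frac{D(\tau)\,d\tau}{L^2(\tau)} .
\end{equation}
Here $D$ is the charm diffusion coefficient. The $\phi_i$ are the Neumann modes, normalized so that their volume average is $\langle\phi_i^2\rangle=1$, with $\phi_0=1$ and $\mu_0=0$.

Let both quarks start at a point distributed with profile $h(x)$, where $\langle h\rangle=1$. Then $q=K_t/V$ and $w=\kappa K_{2t}/V$. For $\xi=1$, Eq.~(\ref{H0}) gives
\begin{equation}\label{AZ}
R_0=\kappa_\psi\frac{NA+Z}{V},\qquad
A=\sum_i\langle h\phi_i\rangle^2e^{-2\mu_it},\qquad
Z=\sum_i\langle h\phi_i^2\rangle e^{-2\mu_it}.
\end{equation}
Restoring $\xi$ multiplies this by a factor between $(1+\lambda)^{-2}$ and 1. For a uniform profile, $\xi=\xi_0$ solves Eq.~(\ref{xi}), and {\it at any density}
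\begin{equation}\label{trace}
R_0=\kappa_\psi\,\xi_0^2\,\frac{N+Z}{V},\qquad Z=\sum_ie^{-2\mu_it}.
\end{equation}
One may instead let the rearrangement begin at a later time. By the semigroup property of $K_t$, Eqs.~(\ref{AZ}) and (\ref{trace}) are unchanged, and only $\epsilon$ grows.

The number $Z$ counts the diffusion modes that have not relaxed by hadronization. Each acts as one more conserved charge. The term ``1'' in the Poisson formula is the zero mode alone. For short times in a static medium $Z\simeq V/(8\pi D\tau)^{3/2}$, which reproduces the time dependence of Ref.~\cite{LKL}.

Consider geometrically similar collisions, in which all lengths and times scale as $V^{1/3}$. Then $V\propto N_p$ and $t\propto V^{-1/3}$. Also $N\propto V^k$, with $k=1.31\div1.35$ in the Glauber model \cite{GKSG}. The second appendix shows that $R_0$ {\it first decreases and then increases, with exactly one minimum}. This holds for Eq.~(\ref{AZ}) with any convex shape and any profile if $k>7/6$. It holds for Eq.~(\ref{trace}) at all densities if $1<k<2$.

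For a uniform profile and low density the minimum lies at
\begin{equation}\label{min}
N=\frac{3-\zeta}{3(k-1)}\,Z,\qquad
\zeta\equiv-\frac{d\ln Z}{d\ln t},\qquad 0\le\zeta\le\frac32 .
\end{equation}
For $k=4/3$ the enhancement thus begins between $N=3Z/2$ and $N=3Z$. Well below this point, $d\ln R_0/d\ln N_p=-1+\zeta/3$. The $1/N_p$ suppression found in Ref.~\cite{GKSG} is the limit $\zeta=0$ of a law that can be as slow as $N_p^{-1/2}$. For a general change of conditions, such as a change of $\sqrt s$, the same expression for $R_0$ increases if and only if
\begin{equation}
N\,d\ln(N/V)>Z\,(d\ln V+\zeta\,d\ln t).
\end{equation}

We can now identify the canonical volume. At low density the canonical ensemble in a volume $V_{can}$ gives
\begin{equation}\label{ce}
R_{ce}=\kappa_\psi\left(\frac NV+\frac{\omega}{V_{can}}\right),\qquad
B_m^{ce}=\frac{\kappa_mB_1^m}{V^{m-1}}\,\frac{I_mI_0^{m-1}}{I_1^m}.
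\end{equation}
The Bessel functions have argument $2z$, fixed by $N_{can}\equiv NV_{can}/V=zI_1/I_0$. The quantity $\omega=z^2/N_{can}-N_{can}$ is the scaled variance of the canonical number of pairs.

The Tur\'an inequalities $I_{j-1}I_{j+1}<I_j^2$ \cite{TN} imply that $\omega<1$, and that the Bessel ratio in $B_m^{ce}$ is below 1 for $m=2,3$. The inequality $(I_1/I_0)'>0$ implies $\omega>1/2$. Comparison with Eq.~(\ref{trace}) shows that the $J/\psi$ yield requires
\begin{equation}\label{Vcan}
V_{can}=\omega V/Z,\qquad\mbox{so that}\qquad V/(2Z)<V_{can}<V/Z .
\end{equation}
By Eq.~(\ref{holder}), however, any finite $V_{can}$ underestimates the multi-charm yields in the limit of small $\epsilon$. No single canonical volume describes both.

\vspace{0.3cm}
At collider energies a more suitable background is Gubser flow \cite{Gu}, which is boost invariant, transversely finite and radially expanding. From here on $N$, $V$ and $Z$ refer to one unit of rapidity. The bounds (\ref{main}) and (\ref{B}) still apply, since we may use an arbitrarily long periodic rapidity interval.

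After division by $\tau^2$ the metric is $-d\rho^2+\cosh^2\!\rho\,d\Omega^2+d\eta^2$, and the fluid is at rest \cite{GY}. Its temperature is given by $\tau T=\hat T\cosh^{-2/3}\!\rho$. For an entropy density $aT^3$ one has $dS/d\eta=4\pi a\hat T^3$. The entropy is uniform on the sphere, so the hadronization volume element is $V\,d\Omega\,d\eta/4\pi$.

We assume Fick's law for the charm-to-entropy ratio $C$, with $D=d/(2\pi T)$ and constant $d$. This law is covariant under the rescaling, a property also used to test diffusion codes \cite{DH}. It becomes
\begin{equation}
\partial_\rho C=\frac{d\,\cosh^{2/3}\!\rho}{2\pi\hat T}
\left(\frac{\nabla^2_\Omega}{\cosh^2\rho}+\partial_\eta^2\right)C .
\end{equation}
The transverse motion is therefore diffusion on the unit sphere for a time
\begin{equation}\label{tG}
t=\frac d{2\pi\hat T}\int^{\rho_f}\frac{d\rho}{\cosh^{4/3}\rho}
<t_\infty=\frac{d}{2\pi\hat T}\,B\!\left(\frac12,\frac23\right)\approx0.412\,\frac d{\hat T}.
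\end{equation}
We describe the longitudinal motion, including the initial rapidity separation, by independent Gaussian displacements of variance $\sigma^2/2$ for each quark. If the diffusion ends at a common $\rho_f$, Eq.~(\ref{trace}) holds with
\begin{equation}\label{ZG}
Z=\frac{Z_\perp}{\sqrt{2\pi}\,\sigma},\qquad
Z_\perp=\sum_{\ell\ge0}(2\ell+1)e^{-2\ell(\ell+1)t},\qquad
\epsilon=\frac{\kappa Z}V .
\end{equation}
The window formula of Ref.~\cite{Ko03} corresponds to $Z_\perp=1$. At fixed $\sigma$, the statement on the minimum and Eq.~(\ref{min}) remain true, now with $\zeta\le1$.

Because $t_\infty$ is finite, transverse mixing stays incomplete however long the plasma lives. This conclusion does not depend on the choice of a common $\rho_f$. For {\it any} hadronization surface, including an isothermal one, the second appendix shows that the transverse overlap of the two quarks obeys
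\begin{equation}\label{any}
Z_\perp\ge\frac4{9t_\infty}\approx1.08\,\frac{\hat T}{d}\propto\frac{(dS/d\eta)^{1/3}}{d}.
\end{equation}

Table~I shows the size of the effect. At $N_p=400$ we take $N=3$ for the top RHIC energy (about ten pairs \cite{GKSG}, of which 30\% lie in the central unit of rapidity \cite{Ko03}) and $N=13$ for the LHC \cite{SHMc}. We take $t=0.20$ and $0.15$, respectively. These values correspond to $d\approx3$, $\rho_f=0$ and $\hat T=3$ and $4$. We also set $k=4/3$ and $\sigma=1.5$.

The entries are evaluated with $\xi_0=1$, which changes the ratios by about 1\% or less. For $V=5000$~fm$^3$ (LHC) and $2100$~fm$^3$ (RHIC) at $N_p=400$, one has $\delta<0.02$ for $N_p\ge100$.

\begin{table}
\caption{Dependence of $R_0$ on $N_p$ at midrapidity for the illustrative parameters in the text.}
\begin{tabular}{lccc}
 & $R_0(200)/R_0(100)$ & $R_0(400)/R_0(100)$ & $N_p$ at the minimum\\
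\hline
RHIC, $Z_\perp=1$ & 0.99 & 1.11 & 150\\
RHIC, Eq.~(\ref{ZG}) & 0.91 & 0.95 & 230\\
LHC, $Z_\perp=1$ & 1.17 & 1.43 & 50\\
LHC, Eq.~(\ref{ZG}) & 1.10 & 1.29 & 70\\
\end{tabular}
\end{table}

With these parameters, finite diffusion removes the net enhancement between $N_p=100$ and 400 at RHIC, while the enhancement at the LHC survives. A flat RHIC curve was also obtained in Ref.~\cite{Ko03}, for the different reason that the midrapidity volume grows faster than $N_p$.

Scaling the LHC values to the core of an O+O collision ($N_p=32$) gives $N\approx0.45$ and $Z\approx0.49$. Relative to Eq.~(\ref{ce}) with $V_{can}$ equal to one unit of rapidity, the $J/\psi$ yield is then multiplied by $0.74$. The double and triple charm yields are multiplied by $1.7$ and $4.3$. The last two factors are those of the Poisson model \cite{Ko05}, and by Eq.~(\ref{holder}) they are lower bounds up to the stated errors.

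These numbers are illustrations, not a fit. The bound $\delta$ controls the solution of the model and says nothing about its physical assumptions. Primordial and corona charmonia are omitted. The diffusion examples also neglect the initial transverse flight of the quarks and their lag behind the accelerating fluid. Both of these transport effects can be included in $\Lambda$ and $q$, and Eqs.~(\ref{main}), (\ref{B}) and (\ref{holder}) then still apply.

\vspace{0.5cm}
In conclusion, the SCM can be solved with a controlled error without assuming that charm mixes over the fireball. The constant term in $N+1$ becomes the number $Z$ of unrelaxed diffusion modes, which is calculable from the diffusion coefficient and the expansion. The transition from suppression to enhancement occurs once, at a number of pairs of order $Z$. The canonical volume for charmonium is $V/Z$ within a factor of two, while multi-charm baryons have no canonical suppression. At low density and for a uniform profile,
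\[
\frac{\langle J/\psi\rangle/\kappa_\psi}{B_2/\kappa_2}=1+\frac ZN .
\]
Measuring $J/\psi$ and $\Xi_{cc}$ in the same collisions would therefore determine $Z$ without knowledge of the volume, and so constrain charm diffusion.

\appendix

\section*{Proof of the error bounds}

The weights (\ref{w}) define a bipartite monomer-dimer model. The recursion and the sign property in step 1 are standard for such models \cite{HL}, and their mean-field limits are reviewed in Ref.~\cite{ACM}. We need a relative bound for quarks produced in correlated pairs.

We use two facts about a Poisson process $G$ of intensity $\Lambda$ \cite{LP}. The Mecke formula states that the mean of a sum over $m$ distinct points of $G$ equals the integral over $\Lambda^m$ of the mean summand, evaluated with those $m$ points added to $G$. The Poincar\'e inequality states that ${\rm Var}\,F\le\int\Lambda(d\alpha)\langle(F_{G+\alpha}-F_G)^2\rangle$. Here a point $\alpha$ is a $c\bar c$ pair.

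{\it 1. Adding one quark.} For a finite set $G$ of quarks, let $Q(G)$ be the partition function. Quark $j$ is unbound with probability $p_j^G=Q(G-j)/Q(G)$. We put $p_j^G=0$ if $j\notin G$. Summing over the partner of an added quark $x$ gives
\begin{equation}\label{rec}
\frac{Q(G+x)}{Q(G)}=1+F_G(x),\qquad F_G(x)=\sum_{j\in G}w(x,j)\,p_j^G .
\end{equation}

Adding a quark $u$ raises $p_j$ if $j$ is of the same kind as $u$, and lowers it otherwise. This follows by induction on $|G|$ from $p_j^G=1/(1+F_{G-j}(j))$. If $u$ is of the same kind as $j$, it lowers every term of $F_{G-j}(j)$. If not, it raises every term and adds a new one.

The net charm of the unbound quarks equals that of the whole set, and adding $u$ changes it by one unit. By the sign property all the changes contribute with the same sign, so
\begin{equation}\label{sum}
\sum_{j\in G+u}|p_j^{G+u}-p_j^G|=1 .
\end{equation}
Write $D_u=F_{G+u}(x)-F_G(x)$. It follows that
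\begin{equation}\label{infl}
0\le D_u\le\epsilon\ \ \mbox{($u$, $x$ of opposite kind)},\qquad
-\epsilon\le D_u\le0\ \ \mbox{(same kind)}.
\end{equation}
In particular, one added quark changes $1+F$ by at most a factor $e^{\epsilon}$, in the direction given by Eq.~(\ref{infl}).

{\it 2. Fluctuations of $F$.} In $G+u$, the quark $u$ is bound to $l$ with probability $\pi_l=w(u,l)Q(G-l)/Q(G+u)\le w(u,l)p_l^G$. Conditioning on the partner of $u$ gives, for $j\in G$,
\[
p_j^{G+u}-p_j^G=\sum_l\pi_l\,(p_j^{G-l}-p_j^G).
\]
The definition of $p$ gives $p_l^Gp_j^{G-l}=p_j^Gp_l^{G-j}$. Hence
\[
|p_j^{G+u}-p_j^G|\le p_j^G\sum_{l\in G}w(u,l)\,|p_l^{G-j}-p_l^G| .
\]
By Eqs.~(\ref{el}) and (\ref{sum}), the integral of the right side over $\Lambda_1(du)$ is at most $\lambda p_j^G$. The new term in $F_{G+u}(x)$ is at most $w(x,u)$, whose integral is at most $\lambda$. Therefore
\[
\int\Lambda_1(du)\,|D_u|\le\lambda\,(1+F_G(x)).
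\]

By Eq.~(\ref{infl}), adding a whole pair $(u,\bar u)$ changes $F$ by an amount between $D_u$ and $D_{\bar u}$. The square of this change is at most $\epsilon(|D_u|+|D_{\bar u}|)$. With $f(x)=\langle F_G(x)\rangle\le\lambda$, the Poincar\'e inequality gives
\begin{equation}
{\rm Var}\,F_G(x)\le\epsilon\lambda\,(1+f(x)).
\end{equation}

Let $X=(1+F_G(x))/(1+f(x))$. Then $\langle X\rangle=1$, $X^{-1}\le1+f$ and $\langle(X-1)^2\rangle\le\epsilon\lambda/(1+f)$. The identity
\[
X^{-m}=1-m(X-1)+(X-1)^2\sum_{j=1}^m(m+1-j)X^{-j}
\]
gives $\langle X^{-m}\rangle\le e^{\gamma_m}$, where $\gamma_m=\frac12m(m+1)\,\epsilon\lambda(1+\lambda)^{m-1}$. Put $b=1/(1+f)$. For any $x_1,\dots,x_m$, Jensen's inequality (from below) and H\"older's inequality (from above) now give
\begin{equation}\label{prod}
\prod_rb(x_r)\le\Big\langle\prod_{r=1}^m\frac1{1+F_G(x_r)}\Big\rangle\le e^{\gamma_m}\prod_rb(x_r).
\end{equation}

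{\it 3. Comparison with $\xi$.} Write $(\hat wg)(x)=\int\Lambda_1(dx')w(x,x')g(x')$. On $0<v\le\lambda$, the function $\ln(1+v)$ has slope at most $r=\lambda/(1+\lambda)$ with respect to $\ln v$. The map $g\mapsto1/(1+\hat wg)$, on functions with $(1+\lambda)^{-1}\le g\le1$, is therefore a contraction by the factor $r$ in the distance $\sup|\ln(g/g')|$. This proves that $\xi$ exists and is unique.

For a $c$ quark $x$, the Mecke formula and Eq.~(\ref{rec}) give
\[
f(x)=\int\Lambda(du,d\bar u)\,w(x,\bar u)\Big\langle\frac1{1+F_{G+u}(\bar u)}\Big\rangle ,
\]
and similarly for an antiquark. By Eqs.~(\ref{infl}) and (\ref{prod}),
\[
e^{-\epsilon}\,\hat wb\le f\le e^{\epsilon\lambda}\,\hat wb .
\]
Thus $\Delta=\sup|\ln(b/\xi)|$ satisfies $\Delta\le r[\Delta+\epsilon(1+\lambda)]$, that is,
\begin{equation}\label{Delta}
\Delta\le\epsilon\lambda(1+\lambda).
\end{equation}

{\it 4. The yields.} Quarks $j$ and $l$ are bound to each other with probability $w(j,l)\,Q(G-j-l)/Q(G)$. We apply the Mecke formula to the sum over $j$ and $l$.

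If the quark $u$ and the antiquark $\bar v$ come from different pairs, $(u,\bar u)$ and $(v,\bar v)$, the ratio of partition functions becomes
\[
\frac1{[1+F_{G+\bar u+v}(u)]\,[1+F_{G+\bar u+v+u}(\bar v)]}.
\]
By Eq.~(\ref{infl}), this equals $[1+F_G(u)]^{-1}[1+F_G(\bar v)]^{-1}$ times a factor between $e^{-3\epsilon}$ and $e^{2\epsilon}$. If they come from the same pair, the ratio is $[1+F_G(u)]^{-1}[1+F_{G+u}(\bar u)]^{-1}$, and the corresponding factor lies between $e^{-\epsilon}$ and 1.

Replacing each $(1+F_G)^{-1}$ by $\xi$ turns the two contributions into the two terms of Eq.~(\ref{H0}). Equations~(\ref{prod}) and (\ref{Delta}) therefore give
\[
-3\epsilon-2\Delta\le\ln(\langle H\rangle/H_0)\le2\epsilon+\gamma_2+2\Delta ,
\]
which implies Eq.~(\ref{main}).

For $B_m$, the $m$ quarks necessarily come from different pairs. The probability that all are unbound is a product of $m$ factors $(1+F)^{-1}$. The $j$th factor contains $m$ extra antiquarks and $j-1$ extra quarks. The same steps give
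\[
-m^2\epsilon-m\Delta\le\ln\frac{B_m}{\kappa_m\int n^mdV}\le\frac{m(m-1)}2\epsilon+\gamma_m+m\Delta ,
\]
which implies Eq.~(\ref{B}) for $m\le3$.

\section*{Properties of the mode sum}

We use the Li--Yau inequality \cite{LY}. Consider a compact $p$-dimensional manifold with nonnegative Ricci curvature, whose boundary is empty or convex. Every positive solution $u$ of the heat equation with Neumann conditions obeys $|\nabla u|^2/u^2-\partial_tu/u\le p/2t$. Applied to the propagator, this gives $-t\,\partial_tK_t(x,x)\le(p/2)K_t(x,x)$. Averaging with $h$ gives $\zeta\le3/2$ for a convex fireball and $\zeta\le1$ for the sphere.

{\it Uniqueness of the minimum.} Put $\chi_i=2\mu_it$. Let $A_j$ and $Z_j$ be the sums in Eq.~(\ref{AZ}) with an extra factor $\chi_i^j$. All their terms are nonnegative, $Z_1=\zeta Z$, and $Z_2\ge\zeta^2Z$ by the Cauchy--Schwarz inequality. A dot denotes $V\,d/dV$, so $\dot\chi_i=-\chi_i/3$. Equation~(\ref{AZ}) gives
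\begin{equation}\label{UW}
V\dot R_0/\kappa_\psi=NU-W,\qquad U=(k-1)A+A_1/3,\qquad W=Z-Z_1/3 .
\end{equation}
Both $U$ and $W$ are positive. Differentiating once more,
\[
\dot U=\frac{k-1}3A_1+\frac{A_2-A_1}9\ge-\frac U3,\qquad
\frac{\dot W}W=\frac{4Z_1-Z_2}{9W}\le\frac{\zeta(4-\zeta)}{3(3-\zeta)}\le\frac56 .
\]
Hence $d\ln(NU/W)/d\ln V\ge k-7/6$. For $k>7/6$, the ratio $NU/W$ increases from 0 to $\infty$, and $\dot R_0$ changes sign exactly once. Setting $A=1$ and $A_1=0$ gives Eq.~(\ref{min}).

For Eq.~(\ref{trace}), let $\beta=(1+4\kappa N/V)^{-1/2}$. Then $d\ln\xi_0^2/d\ln V=-(k-1)(1-\beta)$, and
\[
(N+Z)\,\dot R_0/R_0=(k-1)N\beta-W-(k-1)(1-\beta)Z .
\]
The logarithmic derivative of $N\beta$ with respect to $\ln V$ is at least $(k+1)/2$. That of $W$ is at most $5/6$. Since $1-\beta$ is a concave function of $N/V$ that vanishes at zero, that of $(1-\beta)Z$ is at most $(k-1)+1/2$. For $1<k<2$ the first rate exceeds the other two by a fixed margin, so there is again exactly one change of sign.

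{\it An arbitrary hadronization surface.} A quark diffuses on the sphere until it reaches the surface, at a random time that cannot exceed $t_\infty$. Let $P$ be the density of its final position with respect to $d\Omega/4\pi$. The transverse overlap $Z_\perp$ is $\int P^2d\Omega/4\pi$, averaged over production points. For a common $\rho_f$ this is the sum in Eq.~(\ref{ZG}).

Let $\theta$ be the angle from the production point and $v=(1-\cos\theta)/2$. The variable $v$ is uniform on $[0,1]$ under $d\Omega/4\pi$, and $\nabla_\Omega^2v=\cos\theta\le1$. By optional stopping, the mean of $v$ at hadronization is at most $t_\infty$. The Cauchy--Schwarz inequality then gives
\[
2t_\infty\le\int P\,\max(3t_\infty-v,0)\,\frac{d\Omega}{4\pi}
\le\left(9t_\infty^3\int P^2\frac{d\Omega}{4\pi}\right)^{1/2}.
\]
This holds for every production point and proves Eq.~(\ref{any}).

\end{document}
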